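# Bayesian recovery from sketches under arbitrary species sampling priors

Claude

*Autonomous unpublished manuscript*

## Abstract

Beraha, Favaro and Sesia derived the posterior distribution of a symbol's frequency given a sketch, for one hash function and a family of Poisson–Kingman priors. Within that family, they singled out the Dirichlet process as the prior for which the queried counter is sufficient. We obtain the posterior for every species sampling prior and any number of hash functions. With one hash function and a Gibbs-type prior, such as the Pitman–Yor process, we evaluate it exactly in quadratic time.

We then determine when the queried counters are sufficient. Degenerate priors aside, with one hash function and at least three buckets, sufficiency forces the posterior to be Beta-Binomial, as under the Dirichlet process. The prior itself is identified by infinitely many sketch widths, but by no finite set of widths. With two or more hash functions, sufficiency fails for every nondegenerate prior, including the Dirichlet process, at every sample size $n\ge3$.

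## 1 Introduction

### 1.1 Background and motivation

The count-min sketch (Cormode and Muthukrishnan, 2005) compresses $n$ data points into a $D\times J$ table of counters. Each row uses its own hash function to distribute the data among $J$ buckets. Frequency recovery asks how many data points were equal to a query symbol. The classical estimate reads only the $D$ counters to which the query is hashed. So do the Bayesian nonparametric (BNP) estimates of Cai et al. (2018) and Dolera et al. (2023).

Beraha, Favaro and Sesia (2024), henceforth BFS, conditioned on the whole sketch. Their Theorem 2 gives the posterior for $D=1$ under Poisson–Kingman (PK) priors with tilting function $g(t)\propto t^{-\gamma}e^{-\beta t}$. Their Theorem 3 states that, among these priors, only the Dirichlet process (DP) makes the other counters irrelevant.

Three questions remain. Can the posterior be obtained, and evaluated, for other priors? Is there a prior outside their family, perhaps with power-law tails, for which one counter suffices? Are the queried counters sufficient when $D\ge2$? BFS raise the last issue in their introduction and leave it unresolved.

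### 1.2 Preview of our contributions

**The posterior distribution.** Theorem 1 gives the posterior for any species sampling prior and any $D$. Corollary 2 covers PK priors with arbitrary $g$ and contains Theorem 2 of BFS. Corollary 3 evaluates the posterior under any Gibbs-type prior in $O(n^2+J)$ operations when $D=1$. These results have short proofs, and they provide the representation used in the rest of the paper.

**Sufficiency with one hash function.** Theorem 4 is our main result. It assumes no Poisson structure, density or product form for the prior. It shows that the queried counter is sufficient exactly when the sketch, the query's bucket and the frequency have the same joint law as under a DP, possibly mixed with a point mass. Theorem 5 shows that this conclusion is the best possible at a fixed width. It also shows that infinitely many widths identify the prior, even if only the posterior mean is constrained.

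**Sufficiency with several hash functions.** Theorem 7 shows that, for $D\ge2$, $J\ge3$ and $n\ge3$, discarding the other counters loses information under every nondegenerate prior.

### 1.3 Related work

The closest follow-up to BFS is Beraha et al. (2025). That paper gives the law of the frequency conditionally on the data distribution when $D=1$, which is also the starting point of Theorem 1. It characterizes the DP among normalized random measures by the agreement of the posterior mean with a linear estimator. It reports an exponential cost for the full posterior beyond the DP. Favaro and Sesia (2022) meet the same computational obstacle for coverage probabilities.

Characterizations through predictive probabilities go back to Johnson (1932); see Zabell (1982) and Bacallado et al. (2017). The last step in our proof of Theorem 4 is a version of Johnson's argument. The main work is to reach that step from a hypothesis about the unobserved frequency.

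Steif and Tykesson (2019) showed that different exchangeable partitions can have the same law after their blocks are randomly given two colours. Theorem 5(ii) is a result of this kind that also preserves the frequency of the query. Its proof uses the algebra of power sums familiar from Ethier and Kurtz (1981).

### 1.4 Organization of the paper

Section 2 derives the posterior, Section 3 classifies the priors with sufficient counters, and Section 4 lists what remains open. The proofs are in the Appendix.

## 2 BNP frequency recovery under a species sampling prior

### 2.1 Problem statement and setup

Let $G_0$ be a nonatomic distribution on a Polish space $\mathbb S$. A species sampling prior (Pitman, 1996) is the law of

$$
P=\sum_{k\ge1}p_k\delta_{W_k}+p_0G_0 . \tag{1}
$$

Here $p_1\ge p_2\ge\dots\ge0$ are arbitrary random weights with $p_0=1-\sum_{k\ge1}p_k\ge0$. The $W_k$ are i.i.d. from $G_0$ and independent of the weights. Given $P$, the data $X_1,\dots,X_n$ and the query $X_{n+1}$ are i.i.d. from $P$.

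We write $\Pi(n_1,\dots,n_k)$ for the probability that the ties among $n_1+\dots+n_k$ observations form a given partition with these block sizes. The function $\Pi$ determines the law of the weights (Kingman, 1978).

Let $H=(h_1,\dots,h_D):\mathbb S\to[J]^D$ collect the hash functions, where $[J]=\{1,\dots,J\}$, and put $L=J^D$. We assume that $G_0(H^{-1}(\mathbf k))=1/L$ for every cell $\mathbf k\in[J]^D$. For $D=1$ this is the property of the hash function used in the proofs of BFS.

Let $\mathbf e_{\mathbf k}$ be the $D\times J$ matrix with ones in positions $(d,k_d)$ and zeros elsewhere. The sketch and the frequency to be recovered are

$$
\mathbf C=\sum_{i=1}^n\mathbf e_{H(X_i)},\qquad f=\sum_{i=1}^nI(X_i=X_{n+1}).
$$

The posterior is the law of $f$ given $\mathbf C=\mathbf c$ and $H(X_{n+1})=\mathbf j$, and it is considered only when this event has positive probability. When $D=1$ we write $h$ for $H$ and $e_j$ for $\mathbf e_{\mathbf j}$. We use the notation $x^b=\prod_ix_i^{b_i}$, $b!=\prod_i b_i!$, $|b|=\sum_ib_i$ and $0^0=1$. The rising factorial is $(a)_{(m)}$, and $[x^b]$ extracts a coefficient.

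### 2.2 General posterior distribution

Define the mass of the query, and the remaining mass of each cell, by

$$
Q=P(\{X_{n+1}\}),\qquad Z_{\mathbf k}=P\big(H^{-1}(\mathbf k)\setminus\{X_{n+1}\}\big).
$$

The law of $(Q,Z)$ does not depend on $n$. For an integer matrix $\mathbf b$, let $\mathcal T(\mathbf b)$ be the set of nonnegative integer arrays $t=(t_{\mathbf k})$ with $\sum_{\mathbf k}t_{\mathbf k}\mathbf e_{\mathbf k}=\mathbf b$. Set

$$
A_l(\mathbf b)=\sum_{t\in\mathcal T(\mathbf b)}\frac{\mathbb E[Q^lZ^t]}{l!\,t!}.
$$

**Theorem 1.** *Under any prior (1), $H(X_{n+1})$ is uniform and independent of $(Q,Z)$, and the law of $(Q,Z)$ is invariant under permutations of the cells. Moreover,*

$$
\Pr[f=l,\ \mathbf C=\mathbf c,\ H(X_{n+1})=\mathbf j]=\frac{n!}{L}\,A_l(\mathbf c-l\mathbf e_{\mathbf j}), \tag{2}
$$

*so the posterior probability of $l$ is proportional to $A_l(\mathbf c-l\mathbf e_{\mathbf j})$. With $\xi_m(x)=L^{-1}\prod_{d=1}^D\sum_{j=1}^Jx_{d,j}^m$,*

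$$
l!\,A_l(\mathbf b)=\sum_{k\ge0}\frac1{k!}\sum_{m_1,\dots,m_k\ge1}\Pi(l+1,m_1,\dots,m_k)\,[x^{\mathbf b}]\prod_{i=1}^k\frac{\xi_{m_i}(x)}{m_i!}. \tag{3}
$$

Appendix A.1 contains the proof. For $D=1$ the theorem gives

$$
\Pr[f=l\mid \mathbf C=c,\ h(X_{n+1})=j]\ \propto\ \binom{c_j}{l}\,\mathbb E\big[Q^lZ^{c-le_j}\big]. \tag{4}
$$

Under a DP with mass $\theta$, we have $(Q,Z)\sim\mathrm{Dir}(1,\theta/J,\dots,\theta/J)$. Then (4) is the Beta-Binomial law of Cai et al. (2018):

$$
\frac\theta J\,\frac{(c_j-l+1)_{(l)}}{(\theta/J+c_j-l)_{(l+1)}},\qquad l=0,\dots,c_j. \tag{5}
$$

### 2.3 Results under PK priors

Let $\tilde\mu$ be a completely random measure with Lévy intensity $\rho(s)\,ds\,G_0(dx)$, where $\int\rho(s)\,ds=\infty$. We absorb the mass parameter of BFS into $\rho$. Put

$$
\psi(u)=\int(1-e^{-us})\rho(s)\,ds<\infty,\qquad \kappa(u,m)=\int s^me^{-us}\rho(s)\,ds,\qquad \phi^{(m)}(u)=(-1)^m\frac{d^m}{du^m}e^{-\psi(u)/J}.
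$$

A PK prior is the law of $\tilde\mu/\tilde\mu(\mathbb S)$ after reweighting by a density $g(\tilde\mu(\mathbb S))$ (Pitman, 2003). Let $\Lambda$ be the distribution with Laplace transform $e^{-\psi/J}$.

**Corollary 2.** *Let $D=1$. Under a PK prior with arbitrary $g$, the posterior is (4), where for $l+|b|=n$*

$$
\mathbb E[Q^lZ^b]=\iint\frac{g(s+|x|)}{(s+|x|)^{n+1}}\,s^{l+1}x^b\,\rho(s)\,ds\,\Lambda^{\otimes J}(dx). \tag{6}
$$

*If $g(t)/t^{n+1}=\int e^{-ut}\eta(du)$ for a measure $\eta$ on $(0,\infty)$, the posterior probability of $l$ is*

$$
\frac1J\binom{c_j}{l}\frac{\int\kappa(u,l+1)\,\phi^{(c_j-l)}(u)\prod_{k\ne j}\phi^{(c_k)}(u)\,\eta(du)}{\int\phi^{(c_j+1)}(u)\prod_{k\ne j}\phi^{(c_k)}(u)\,\eta(du)}. \tag{7}
$$

Theorem 2 of BFS is the case $\eta(du)\propto(u-\beta)^{n+\gamma}I(u>\beta)\,du$.

### 2.4 Results under Gibbs-type priors

A prior is of Gibbs type, with index $\alpha<1$, if $\Pi(n_1,\dots,n_k)=v_{N,k}\prod_i(1-\alpha)_{(n_i-1)}$, where $N=\sum_in_i$ (Gnedin and Pitman, 2006). The Pitman–Yor process has $v_{N,k}=\prod_{i=1}^{k-1}(\gamma+i\alpha)/(\gamma+1)_{(N-1)}$.

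Define $S(0,0)=1$, $S(m,k)=0$ for $k<0$ or $k>m$, and

$$
S(m+1,k)=(m-k\alpha)S(m,k)+S(m,k-1),\qquad B_m(z)=\sum_kS(m,k)(z/J)^k .
$$

**Corollary 3.** *Let $D=1$. Under a Gibbs-type prior, the posterior probability of $l$ is proportional to*

$$
\binom{c_j}{l}(1-\alpha)_{(l)}\sum_{k=0}^{c_j-l}\frac{S(c_j-l,k)}{J^k}\,\omega_k,\qquad \omega_k=\sum_{i=0}^{n-c_j}v_{n+1,k+i+1}\,[z^i]\prod_{j'\ne j}B_{c_{j'}}(z). \tag{8}
$$

*Given the weights $v_{n+1,k}$, the whole posterior can be computed in $O(n^2+J)$ arithmetic operations.*

Both corollaries are proved in Appendix A.2. The sum that BFS obtain for the Pitman–Yor process has exponentially many terms, but it collapses to a product of polynomials. Every term in (8) is nonnegative, so no cancellation occurs.

## 3 Sufficiency of the queried counters

### 3.1 Setup and overview

We say that the queried counters are *sufficient at $n$* if, for that sample size, the posterior depends on $(\mathbf c,\mathbf j)$ only through $(c_{1,j_1},\dots,c_{D,j_D})$. Dependence on $n$ is allowed, as in the proof of Theorem 3 of BFS.

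Sufficiency is automatic if $J=2$ or $n\le2$. In those cases either a queried counter is zero, so that $f=0$, or the queried counters determine each row up to a permutation.

Call a prior *degenerate* if $\Pi(1,1,1)=0$ or $\Pi(2,1)=0$. Equivalently, either $p_1+p_2=1$ almost surely, or $p_1\in\{0,1\}$ almost surely. Degenerate priors have sufficient counters for all $D$, $J$ and $n$. Indeed, if all queried counters equal $n$, they determine the sketch. Otherwise $f=\min_dc_{d,j_d}$ in the first case, and $f=0$ in the second.

For $\epsilon\in[0,1)$ and $\theta\in(0,\infty)$, let $\mathscr D_{\epsilon,\theta}$ be the prior under which $P=\delta_{W_1}$ with probability $\epsilon$, and $P\sim\mathrm{DP}(\theta,G_0)$ otherwise.

### 3.2 Main result

**Theorem 4.** *Let $D=1$ and fix $J\ge3$. For a nondegenerate species sampling prior, the following are equivalent.*

*(a) The queried counter is sufficient at all sufficiently large $n$.*

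*(b) There is $\theta\in(0,\infty)$ such that, for every $n$, the posterior is (5) whenever $c_j<n$.*

*(c) There are $\epsilon\in[0,1)$ and $\theta\in(0,\infty)$ such that, for every $n$, the triple $(\mathbf C,h(X_{n+1}),f)$ has the same law as under $\mathscr D_{\epsilon,\theta}$.*

*When these hold, $(Q,Z)\sim\epsilon\,\delta_{(1,0,\dots,0)}+(1-\epsilon)\,\mathrm{Dir}(1,\theta/J,\dots,\theta/J)$ and $\epsilon=\Pr[p_1=1]$.*

The proof is in Appendices A.3 and A.4. If $P$ is almost surely not a point mass, as under every PK prior, then $\epsilon=0$ and (5) holds for all sketches.

The theorem also rules out heavy tails. The expected number of distinct symbols in the data is $\sum_{i=0}^{n-1}\mathbb E[(1-Q)^i]$. Under (a), this is at most $\sum_{i=0}^{n-1}\theta/(\theta+i)=O(\log n)$. Hence no prior with power-law growth in the number of symbols has a sufficient queried counter.

### 3.3 From the posterior to the prior

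It is natural to expect that (c) can be strengthened to say that the prior *is* $\mathscr D_{\epsilon,\theta}$. The next theorem shows that this requires infinitely many widths.

**Theorem 5.** *Let $D=1$.*

*(i) Suppose that the prior is nondegenerate. Suppose also that, for each of infinitely many $J$, the posterior mean depends only on $(n,c_j)$ for all sufficiently large $n$. Then the prior is $\mathscr D_{\epsilon,\theta}$ for some $\epsilon$ and $\theta$.*

*(ii) Let $\mathcal J$ be a finite set of widths and let $\theta>0$. There is a species sampling prior, not of the form $\mathscr D_{\epsilon,\theta'}$, under which $(\mathbf C,h(X_{n+1}),f)$ has the same law as under $\mathrm{DP}(\theta,G_0)$ for all $n$ and all $J\in\mathcal J$. It can be chosen to have a density between $1/2$ and $3/2$ with respect to this DP.*

Appendix A.5 gives the proof. Within the family studied by BFS, much less is needed to identify the prior.

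**Proposition 6.** *Consider a PK prior with $g(t)=t^4\int e^{-ut}\eta(du)$, where $\eta$ is a nonatomic measure on $(0,\infty)$. If $D=1$ and the queried counter is sufficient at $n=3$ for a single $J\ge3$, then the prior is a DP.*

This covers $g(t)\propto t^{-\gamma}e^{-\beta t}$ for $\beta\ge0$ and $\gamma>-4$. The proof, in Appendix A.6, is independent of the argument of BFS.

### 3.4 Several hash functions

**Theorem 7.** *Fix $D\ge2$, $J\ge3$ and $n\ge3$. The queried counters are sufficient at $n$ if and only if the prior is degenerate.*

The proof is in Appendix A.7. By Section 3.1, the restrictions on $J$ and $n$ cannot be relaxed.

For an example, take the DP with $\theta=9$, and let $D=2$, $J=n=3$ and $\mathbf j=(1,1)$. Let the second row of the sketch be $(1,2,0)$. The posterior probability of $f=1$ is $1/3$ if the first row is $(1,2,0)$, and $1/4$ if it is $(1,1,1)$. The queried counters are the same in both cases.

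## 4 Discussion

Theorems 4 and 7 show that, degenerate priors aside, a BNP method that reads only the queried counters is exact only with one hash function and the DP posterior. Corollary 3 shows that, with one hash function, using the whole sketch has only quadratic cost under Gibbs-type priors.

Two questions are not settled here. First, we do not know whether one width identifies the prior among PK priors with completely arbitrary $g$. Theorem 4 does identify the posterior in that case.

Second, we have no efficient exact algorithm for $D\ge2$. For $D=2$ and the DP with $\theta=J^2$, the weight $A_l(\mathbf b)$ is proportional to the number $|\mathcal T(\mathbf b)|$ of contingency tables with margins $\mathbf b$. Counting these tables is #P-complete when the margins are written in binary (Dyer et al., 1997), so approximation is the natural goal.

## Appendix A. Proofs

### A.1 Proof of Theorem 1

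Let $W_0\sim G_0$ be an independent draw. Write $X_{n+1}=W_K$, where $K=k$ with conditional probability $p_k$, for $k\ge0$. Almost surely,

$$
Q=p_K\,I(K\ge1),\qquad Z_{\mathbf k}=\frac{p_0}L+\sum_{i\ge1,\ i\ne K}p_i\,I(H(W_i)=\mathbf k).
$$

Given the weights and $K$, the labels $H(W_i)$ are i.i.d. uniform. The pair $(Q,Z)$ does not involve $H(W_K)$. This proves the independence and the symmetry.

Given $P$ and $X_{n+1}$, each data point equals the query with probability $Q$, and is a different symbol in cell $\mathbf k$ with probability $Z_{\mathbf k}$. The multinomial formula and the independence just proved give (2).

To obtain (3), compute the same probability from the partition of the sample. The event that $l$ data points equal the query, while the others form $k$ blocks, has probability

$$
\frac{n!}{l!\,k!}\sum_{m_1+\dots+m_k=n-l}\frac{\Pi(l+1,m_1,\dots,m_k)}{m_1!\cdots m_k!}.
$$

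The blocks receive independent uniform labels. The contribution of a block of size $m$ to the sketch has generating function $\xi_m$. Comparison with (2) gives (3). ∎

### A.2 Proofs of Corollaries 2 and 3

We use the Mecke equation (Last and Penrose, 2018, Chapter 4). For a Poisson process $N$ with intensity $\lambda$ and $\Phi\ge0$, it states that $\mathbb E\sum_{y\in N}\Phi(y,N-\delta_y)=\int\mathbb E\,\Phi(y,N)\,\lambda(dy)$.

A jump of size $s$ is chosen as the query with probability $s/\tilde\mu(\mathbb S)$. By the Mecke equation, the remaining bucket masses $x$ may be integrated against $\Lambda^{\otimes J}$, which gives (6). Inserting the Laplace representation of $g(t)/t^{n+1}$ turns (6) into

$$
\int\kappa(u,l+1)\prod_k\phi^{(b_k)}(u)\,\eta(du).
$$

Differentiating $J\phi^{(1)}=\kappa(\cdot,1)\phi^{(0)}$ a total of $c_j$ times gives

$$
J\phi^{(c_j+1)}=\sum_l\binom{c_j}l\kappa(\cdot,l+1)\,\phi^{(c_j-l)}.
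$$

This supplies the normalizing constant in (7).

For Corollary 3, note that $S(m,k)$ is the sum of $\prod_{B}(1-\alpha)_{(|B|-1)}$ over the partitions of $[m]$ into $k$ blocks $B$. The recursion follows by inserting the element $m+1$.

The moment $\mathbb E[Q^lZ^b]$ is the probability that $l$ specified observations equal the query, while $|b|$ others differ from it and have prescribed hash values with counts $b$. Summing over the partitions inside each bucket gives

$$
\mathbb E[Q^lZ^b]=(1-\alpha)_{(l)}\sum_kv_{n+1,k+1}\,[z^k]\prod_{i}B_{b_i}(z),\qquad l+|b|=n .
$$

Together with (4), this yields (8).

The table $S$ costs $O(n^2)$ operations. Empty buckets contribute $B_0=1$, and multiplying by $B_{c_i}$ with $c_i\ge1$ costs $O(nc_i)$. So the product in (8) costs $O(n^2+J)$. All the $\omega_k$, and then all the posterior weights, cost a further $O(n^2)$. ∎

### A.3 An independence lemma

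In A.3 and A.4 we take $D=1$, $J\ge3$ and a nondegenerate prior. Let $Y_j=P(h^{-1}(j))$ and $M(c)=\mathbb E[Y^c]$. The function $M$ is symmetric and satisfies $M(c)=\sum_jM(c+e_j)$. Trailing zeros in its argument are omitted.

The query falls in bucket $j$ with conditional probability $Y_j$, and on that event $Y=Z+Qe_j$. Theorem 1 therefore gives

$$
J\,M(c+e_j)=\mathbb E\big[(Z+Qe_j)^c\big]. \tag{9}
$$

Put $T=Q+Z_1$. This is positive almost surely, because $Q=0$ forces $p_0>0$. Also $\Pr[T<1]>0$, since otherwise symmetry would give $Z=0$, and so $p_1=1$, almost surely. Write $\mathbb E_*$ for expectation conditional on $T<1$, and define on this event

$$
U=\frac{Z_1}T,\qquad R=(R_2,\dots,R_J)=\frac{(Z_2,\dots,Z_J)}{1-T}.
$$

The coordinates of $R$ are exchangeable and sum to one. Let $(x)_{[r]}$ denote the falling factorial.

**Lemma 8.** *Fix $r\ge1$. Suppose that the posterior expectation of $(c_j-f)_{[r]}$ depends only on $(n,c_j)$ for all sufficiently large $n$. Then $\mathbb E_*[U^r\mid T,R]$ is almost surely constant.*

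*Proof.* We argue in three steps.

*Step 1: a covariance identity.* Take $j=1$ and $c=(s,b)$, with $s\ge r$ and $|b|=m\ge1$. Put $w=T^s(1-T)^m$. By (4), the posterior of $s-f$ is a mixture of $\mathrm{Binomial}(s,U)$ laws, with the mixing distribution weighted by $wR^b$. Hence the posterior expectation of $(s-f)_{[r]}$ is

$$
(s)_{[r]}\,\frac{\mathbb E_*[U^rwR^b]}{\mathbb E_*[wR^b]} .
$$

By hypothesis, there is $s_0\ge r$ such that, for all $s\ge s_0$ and $m\ge1$,

$$
\mathbb E_*[U^rwR^b]=\lambda_{s,m}\,\mathbb E_*[wR^b]\qquad\text{whenever }|b|=m,
$$

for some numbers $\lambda_{s,m}$. For a sketch of probability zero, both sides vanish.

Fix a monomial $\chi$ of degree $m_0\ge1$. Since $|R|=1$, both $\chi(R)$ and the constant $1$ are homogeneous polynomials in $R$ of any degree $m\ge m_0$. Consequently, for $s\ge s_0$ and $m\ge m_0$,

$$
\mathbb E_*[U^r\chi(R)w]\;\mathbb E_*[w]=\mathbb E_*[U^rw]\;\mathbb E_*[\chi(R)w]. \tag{10}
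$$

*Step 2: a dichotomy.* Let $\nu$ be the law of $T$ given $T<1$, and set

$$
F_1(T)=\mathbb E_*[U^r\mid T],\qquad F_2(T)=\mathbb E_*[\chi(R)\mid T],\qquad F_3(T)=\mathrm{Cov}_*(U^r,\chi(R)\mid T).
$$

Writing (10) with two independent copies of $(U,T,R)$ gives

$$
\iint\Gamma(t,t')\,(tt')^s\big((1-t)(1-t')\big)^m\,\nu(dt)\,\nu(dt')=0\qquad(s\ge s_0,\ m\ge m_0),
$$

where

$$
\Gamma(t,t')=F_3(t)+F_3(t')+\big(F_1(t)-F_1(t')\big)\big(F_2(t)-F_2(t')\big).
$$

The functions $tt'$ and $(1-t)(1-t')$ generate all symmetric polynomials in $(t,t')$. So the symmetric signed measure

$$
\Gamma(t,t')\,(tt')^{s_0}\big((1-t)(1-t')\big)^{m_0}\,\nu(dt)\,\nu(dt')
$$

annihilates all symmetric polynomials. By its symmetry it annihilates all polynomials, and therefore it is zero. Since $\nu$ is concentrated on $(0,1)$, we get $\Gamma=0$ almost everywhere for $\nu\otimes\nu$.

Let $\Sigma\subset\mathbb R^3$ be the support of the law of $(F_1,F_2,F_3)$ under $\nu$. By continuity,

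$$
x_3+y_3+(x_1-y_1)(x_2-y_2)=0\qquad\text{for all }x,y\in\Sigma .
$$

Taking $x=y$ shows that $F_3=0$. Any two points of $\Sigma$ then share their first or their second coordinate. If two points differ in the first coordinate, every point differs in that coordinate from at least one of them, so all points share the second. Thus $F_1$ or $F_2$ is constant.

This holds for every $\chi$, and $F_1$ does not depend on $\chi$. The vanishing of every $F_3$ gives $\mathbb E_*[U^r\mid T,R]=F_1(T)$. If $F_1$ is constant, the lemma is proved. Otherwise every $F_2$ is constant, so $R$ and $T$ are independent given $T<1$.

*Step 3: independence of $R$ and $T$ also makes $F_1$ constant.* For $m\ge1$, apply (9) with $j=3$ in the first numerator below, and with $j=1$ in the other three terms. By the symmetry of $M$,

$$
\frac{\mathbb E[Z_1^rZ_2^m]}{\mathbb E[T^rZ_2^m]}=\frac{M(r,m,1)}{M(r+1,m,0)}=\frac{M(m,r,1)}{M(m,r+1,0)}=\frac{\mathbb E[T^{m-1}Z_2^rZ_3]}{\mathbb E[T^{m-1}Z_2^{r+1}]}.
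$$

The denominators are positive. By independence, the right side equals $\lambda=\mathbb E_*[R_2^rR_3]/\mathbb E_*[R_2^{r+1}]$, which does not depend on $m$. The left side equals

$$
\frac{\mathbb E_*[F_1(T)\,T^r(1-T)^m]}{\mathbb E_*[T^r(1-T)^m]}.
$$

Hence $\int(F_1(t)-\lambda)\,t^r(1-t)^m\,\nu(dt)=0$ for all $m\ge1$. It follows that $F_1=\lambda$ almost everywhere. ∎

### A.4 Proof of Theorem 4

The point-mass component of $\mathscr D_{\epsilon,\theta}$ only produces sketches with $c_j=n$, so (c) implies (b). The value $c_j=n$ determines the sketch, so (b) implies (a).

Assume (a). Lemma 8 applies for every $r$. Since $U$ is bounded, it is independent of $(T,R)$ given $T<1$. Put $\mu_r=\mathbb E_*[U^r]$.

If $\mu_1=0$, then $Z_1Z_2=0$ almost surely, which forces $p_1+p_2=1$. If $\mu_1=1$, then $QZ_2=0$ almost surely, and symmetry gives $\Pi(2,1)=\mathbb E[Q(1-Q)]=0$. Both cases are degenerate. Hence the numbers $u_r=1/\mu_r$ are finite, and $u_1>u_0=1$.

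Let $\mathcal C$ be the set of $c\in\mathbb N_0^J$ with at least two positive entries. For $c\in\mathcal C$, independence and (9) give $\mathbb E[Z^c]=\mu_{c_1}J\,M(c+e_1)$. By symmetry, $J\,M(c+e_j)=u_{c_j}\mathbb E[Z^c]$ for every $j$. Summing over $j$ yields

$$
M(c+e_j)=M(c)\,\frac{u_{c_j}}{\sum_iu_{c_i}},\qquad c\in\mathcal C. \tag{11}
$$

Since $M(e_1+e_2)=\mathbb E[Z_2]/J>0$, symmetry and (11) show that $M>0$ on $\mathcal C$.

Take $c=(r,1,1,0,\dots,0)$ with $r\ge0$, and compute $M(c+e_1+e_2)$ from (11) in the two possible orders. Equality of the results gives $u_{r+1}-u_r=u_2-u_1$. Thus $u_r=1+r/a$ for some $a\in(0,\infty)$. In particular $\mu_r=a/(a+r)$, so $U\sim\mathrm{Beta}(a,1)$ given $T<1$.

Equation (11) now reads $M(c+e_j)/M(c)=(a+c_j)/(Ja+|c|)$. Therefore, on $\mathcal C$, the function $M$ is a positive constant $\zeta$ times the moment function of $\mathrm{Dir}(a,\dots,a)$. For each $i\ne k$, the law of $Y$ and the measure $\zeta\,\mathrm{Dir}(a,\dots,a)$ then agree after multiplication by $y_iy_k$. So they agree away from the vertices of the simplex.

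We next identify the mass at the vertices. If $P$ has infinitely many atoms or $p_0>0$, all the $Y_j$ are positive almost surely. Suppose that, with positive probability, $p_0=0$ and $P$ has finitely many atoms, at least two. Then with positive probability one atom lands in bucket 1 and all the others land in bucket 2. This places $Y$ at a boundary point that is not a vertex, and the Dirichlet law gives such points no mass. Hence, almost surely, $Y$ is a vertex exactly when $p_1=1$. So $\zeta=1-\epsilon$, where $\epsilon=\Pr[p_1=1]$.

By (9),

$$
(T,Z_2,\dots,Z_J)\sim\epsilon\,\delta_{e_1}+(1-\epsilon)\,\mathrm{Dir}(a+1,a,\dots,a).
$$

The event $\{Q=1\}$ has probability $\epsilon$ and is contained in $\{T=1\}$, so the two events coincide almost surely. On $\{T<1\}$, we have $(Q,Z_1)=((1-U)T,UT)$ with $U$ an independent $\mathrm{Beta}(a,1)$ variable. This gives $(Q,Z)\sim\mathrm{Dir}(1,a,\dots,a)$ on that event.

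Thus $(Q,Z)$ has the same law as under $\mathscr D_{\epsilon,\theta}$ with $\theta=Ja$, and (c) follows from (2). ∎

### A.5 Proof of Theorem 5

**Part (i).** For each of the given widths $J\ge3$, Lemma 8 with $r=1$ gives a constant $\lambda_J$ with $\mathbb E_*[U\mid T,R]=\lambda_J$. Fix $d\ge2$ and positive integers $\mathbf m=(m_1,\dots,m_k)$, with $k\ge1$. For $J>k$,

$$
\mathbb E\Big[Z_1T^{d-2}\prod_{i}Z_{i+1}^{m_i}\Big]=\lambda_J\,\mathbb E\Big[T^{d-1}\prod_iZ_{i+1}^{m_i}\Big].
$$

After division by $J$, the expectation on the right is the probability that $d+|\mathbf m|$ observations have prescribed hash values: $d$ in bucket 1, and $m_i$ in bucket $i+1$. The one on the left is the probability that, in addition, two specified observations in bucket 1 are distinct.

A compatible partition with $k'$ blocks contributes its probability times $J^{-k'}$. Keeping the partitions with fewest blocks on each side gives, as $J\to\infty$,

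$$
\sum_{r=1}^{d-1}\binom{d-2}{r-1}\Pi(r,d-r,\mathbf m)+O(J^{-1})=J\lambda_J\big(\Pi(d,\mathbf m)+O(J^{-1})\big).
$$

The case $d=2$, $\mathbf m=(1)$ shows that $J\lambda_J\to\theta:=\Pi(1,1,1)/\Pi(2,1)$ along the given widths. Nondegeneracy gives $\theta\in(0,\infty)$. Therefore

$$
\theta\,\Pi(d,\mathbf m)=\sum_{r=1}^{d-1}\binom{d-2}{r-1}\Pi(r,d-r,\mathbf m). \tag{12}
$$

The partition function of the DP, $\Pi_\theta(n_1,\dots,n_k)=\theta^k\prod_i(n_i-1)!/(\theta)_{(N)}$ with $N=\sum_i n_i$, also satisfies (12). By downward induction on the number of blocks, (12) determines $\Pi$ on all partitions of $N$ with at least two blocks from the single value $\Pi(1^N)$, where $1^N$ denotes $N$ singletons. So $\Pi=\zeta_N\Pi_\theta$ on these partitions.

The consistency relation $\Pi(1^N)=\Pi(1^{N+1})+N\,\Pi(2,1^{N-1})$ gives $\zeta_N=\zeta_{N+1}$ for $N\ge2$. Call the common value $\zeta$; it is positive. Normalization gives $\Pi(N)=1-\zeta+\zeta\,\Pi_\theta(N)$. Since $\Pi_\theta(N)\to0$, we have $\zeta\le1$. Thus $\Pi$ is the partition function of $\mathscr D_{1-\zeta,\theta}$, and it determines the prior.

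**Part (ii).** Work under $\mathrm{DP}(\theta,G_0)$, and let $s_r=\sum_{k\ge1}p_k^r$. Let $\mathcal V_N$ be the span of the products $s_{r_1}\cdots s_{r_k}$ with $k\ge0$, all $r_i\ge2$, and $\sum_ir_i\le N$.

These products are linearly independent as random variables. To see this, suppose that a polynomial in $(s_2,\dots,s_N)$ vanishes almost surely. By the stick-breaking construction, the weights can approximate any probability vector of length $N$ arbitrarily well in $\ell^1$, with positive probability. By continuity, the polynomial vanishes at the power sums of all such vectors. These power sums fill a set with nonempty interior in $\mathbb R^{N-1}$, because the Jacobian of $(s_1,\dots,s_N)$ is a multiple of the Vandermonde determinant. Hence the polynomial is zero.

It follows that $\dim\mathcal V_N$ is the number of integer partitions of $N$, which grows faster than any power of $N$.

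Given $X_{n+1}=x$, the measure $P$ is a DP with parameter measure $\theta G_0+\delta_x$ (Ferguson, 1973). At width $J$ we can therefore write $P=Q\delta_x+\sum_jZ_jP_j$. Here the $P_j$ are DPs of mass $\theta/J$ on the buckets, independent of one another and of $(Q,Z)$. In particular,

$$
s_r=Q^r+\sum_jZ_j^r\,s_r(P_j),\qquad Q=1-|Z|.
$$

So for $\varphi\in\mathcal V_N$, the conditional expectation $\mathbb E[\varphi\mid Q,Z]$ is a polynomial in $Z$ of degree at most $N$.

Requiring this polynomial to vanish for every $J\in\mathcal J$ imposes at most $\sum_{J\in\mathcal J}\binom{N+J}J$ linear conditions on $\varphi$. For large $N$ there is thus a nonzero solution. It is bounded and has mean zero, and we scale it so that $|\varphi|\le1/2$.

Reweighting the DP by $1+\varphi$ changes only the law of the weights, so it defines a species sampling prior different from $\mathrm{DP}(\theta,G_0)$. The law of $(Q,Z)$ is unchanged for every $J\in\mathcal J$. By (2), so is the law of $(\mathbf C,h(X_{n+1}),f)$. Finally, $Q\sim\mathrm{Beta}(1,\theta)$ under the new prior, which rules out every other $\mathscr D_{\epsilon,\theta'}$. ∎

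### A.6 An identity for pairs of sketches, and proof of Proposition 6

**Lemma 9.** *Let $J\ge3$, $n\ge3$ and $l=n-3$. Put*

$$
\pi_1=\Pi(l+1,1,1,1),\quad\pi_2=\Pi(l+1,2,1),\quad\pi_3=\Pi(l+2,1,1),\quad\pi_4=\Pi(l+2,2).
$$

*If the queried counters are sufficient at $n$, then $\pi_2\pi_3=3^q\pi_1\pi_4$ for every $q\in\{0,\dots,D-1\}$.*

*Proof.* Let $\mathbf j=(1,\dots,1)$ and $\mathbf e=\mathbf e_{\mathbf j}$. Rows are padded with zeros to length $J$. Let $\mathbf b$ have first row $(1,2,0)$, and let $\mathbf b'$ have first row $(1,1,1)$. Their other rows agree: $q$ of them are $(1,2,0)$, and the rest are $(3,0,0)$.

The sketches $\mathbf b+l\mathbf e$ and $\mathbf b'+l\mathbf e$ have the same queried counters. Comparing the posterior probabilities of $l$ and $l+1$ gives

$$
A_l(\mathbf b)\,A_{l+1}(\mathbf b'-\mathbf e)=A_l(\mathbf b')\,A_{l+1}(\mathbf b-\mathbf e).
$$

This also holds if either sketch has probability zero, since both sides then vanish. Formula (3) gives

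$$
l!\,A_l(\mathbf b)=\frac{3^q\pi_1+L\pi_2}{2L^3},\qquad (l+1)!\,A_{l+1}(\mathbf b-\mathbf e)=\frac{\pi_3+L\pi_4}{2L^2},
$$

$$
l!\,A_l(\mathbf b')=\frac{3^q\pi_1}{L^3},\qquad (l+1)!\,A_{l+1}(\mathbf b'-\mathbf e)=\frac{\pi_3}{L^2}.
$$

Substitution proves the claim. ∎

*Proof of Proposition 6.* Lemma 9 with $n=3$ and $q=0$ gives

$$
\Pi(2,1,1)^2=\Pi(1,1,1,1)\,\Pi(2,2).
$$

Applying the Mecke equation once for each block gives, whenever $\sum_in_i=4$,

$$
\Pi(n_1,\dots,n_k)=\int\prod_i\kappa(u,n_i)\,e^{-\psi(u)}\,\eta(du).
$$

So the identity above is the equality case of the Cauchy–Schwarz inequality for $\kappa(u,1)^2$ and $\kappa(u,2)$. Hence $\kappa(u,1)^2=\theta\,\kappa(u,2)$ for some $\theta>0$ and $\eta$-almost every $u$. As $\eta$ is nonatomic and both sides are analytic, this holds for all $u>0$.

Since $\kappa(u,2)=-\partial_u\kappa(u,1)$, we obtain $\kappa(u,1)=\theta/(u+\tau)$ with $\tau\ge0$. Thus $\rho(s)=\theta s^{-1}e^{-\tau s}$, and $\tau>0$ because $\psi$ is finite. So $\tilde\mu$ is a gamma process. Its normalization is a DP independent of the total mass, and reweighting by $g$ does not change it. ∎

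### A.7 Proof of Theorem 7

Degenerate priors were treated in Section 3.1. Suppose that a nondegenerate prior has sufficient counters at $n$. Since $D\ge2$, Lemma 9 applies with both $q=0$ and $q=1$. Hence

$$
\pi_1\pi_4=\pi_2\pi_3=0.
$$

If $p_2>0$ and $p_1+p_2<1$ held together with positive probability, then $\pi_2$ and $\pi_3$ would both be positive. So, almost surely, $P$ is a point mass or one of the following events occurs:

$$
\mathcal E_0=\{p_1=0\},\qquad\mathcal E_1=\{0<p_1<1,\ p_2=0\},\qquad\mathcal E_2=\{p_2>0,\ p_1+p_2=1\}.
$$

If $\Pr[\mathcal E_1]>0$ then $\pi_1>0$, and if $\Pr[\mathcal E_2]>0$ then $\pi_4>0$. These cannot both happen. By nondegeneracy, only the two cases below remain.

To exclude them, take $\mathbf j=(1,\dots,1)$. Compare the sketches with first rows $(1,n-1,0)$ and $(1,n-2,1)$, and with all other rows $(n,0,0)$. Write $Z_i$ for $Z_{(i,1,\dots,1)}$. Each sketch is compatible with just one array of cell counts. Equality of the two posteriors, together with (2), gives

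$$
\mathbb E[Z_1Z_2^{n-1}]\;\mathbb E[QZ_2^{n-2}Z_3]=\mathbb E[Z_1Z_2^{n-2}Z_3]\;\mathbb E[QZ_2^{n-1}]. \tag{13}
$$

*Case 1: $\Pr[\mathcal E_1]>0$ and $\Pr[\mathcal E_2]=0$.* Whenever $Q>0$, the query is the only atom, so $Z_2=Z_3=p_0/L$. The two expectations in (13) that involve $Q$ are therefore equal and positive. The other two must then be equal. However, by symmetry,

$$
2\big(\mathbb E[Z_1Z_2^{n-1}]-\mathbb E[Z_1Z_2^{n-2}Z_3]\big)=\mathbb E\big[Z_1(Z_2-Z_3)(Z_2^{n-2}-Z_3^{n-2})\big]>0.
$$

The inequality is strict because, with positive probability, $\mathcal E_1$ occurs, the query comes from the diffuse part, and the atom lies in cell $(2,1,\dots,1)$. This is a contradiction.

*Case 2: $\Pr[\mathcal E_1]=0$, $\Pr[\mathcal E_0]>0$ and $\Pr[\mathcal E_2]>0$.* Now $QZ_2Z_3=0$ almost surely, so the left side of (13) is zero. On the right side, the first factor is positive because of $\mathcal E_0$, and the second because of $\mathcal E_2$. This is again a contradiction. ∎
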